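\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{principle}[theorem]{Principle}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\Prop}{\mathsf{hProp}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\unit}{\mathsf{unit}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\starts}{\mathsf{starts}}
\newcommand{\normal}{\mathsf{normal}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\Dec}{\mathsf{Dec}_R}
\newcommand{\St}{\mathsf{St}_R}
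\newcommand{\nR}{\neg_R}
\newcommand{\FA}{\mathbf{F}(A)}
\newcommand{\LS}{\mathsf{List}(A^{\pm})}
\newcommand{\defeq}{:\equiv}
\newcommand{\trunc}[2]{\Vert #2\Vert_{#1}}
\newcommand{\brck}[1]{\Vert #1\Vert}
\newcommand{\modal}{\mathord{\bigcirc}}

\begin{document}

\title{Free Higher Groups via Friedman's Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kraus and Altenkirch proved in homotopy type theory that the free $\infty$-group $\FA$ on a set $A$ has trivial fundamental groups, so that $\trunc 1 \FA$ is a set.
We give a short and self-contained proof which uses no rewriting, no confluence and no colimits.
It adapts the normal form argument that works when $A$ has decidable equality.
Decidability becomes unnecessary once falsity is replaced by the statement to be proved, and normal forms are replaced by predicates on normal forms.
\end{abstract}

\maketitle

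\section{Introduction}

In \emph{homotopy type theory} (HoTT), two elements of a type can be equal in more than one way, and the types for which this does not happen are called \emph{sets}.
A free construction that is applied to a set, and is not truncated, has no obvious reason to return a set.
A basic example is the \emph{free $\infty$-group} $\FA$ on a type $A$.
It is generated by a point and an $A$-indexed family of auto-equivalences, and it can also be described as the loop space of a wedge of circles indexed by $A$.

If $A$ has decidable equality, then elements of $\FA$ have normal forms, and it follows quickly that $\FA$ is a set.
For a general set $A$, we cannot tell whether a word $ab^{-1}$ should be shortened, and this argument breaks down.
The main result of Kraus and Altenkirch~\cite{KA} is that there are nevertheless no non-trivial loops:

\begin{theorem} \label{thm:main}
Let $A$ be a set. For every $x : \FA$, the group $\pi_1(\FA,x)$ is trivial. Equivalently, $\trunc 1 \FA$ is a set.
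\end{theorem}

Their proof shows that different ways of cancelling letters in a word give equal paths.
Kraus and von Raumer~\cite{KvR20,KvR22} derive the theorem from a general coherence result for rewriting systems.
W\"arn~\cite{Warn} describes the path spaces of pushouts as sequential colimits of pushouts, and obtains the stronger statement that $\FA$ itself is a set.

The proof in this paper never compares two cancellations.
Given a loop $p$, let $R$ be the proposition $\brck{p = \refl}$ that we want to prove.
Following Friedman~\cite{Friedman}, we read ``not $P$'' as $P \to R$.
The propositions that are stable under double negation in this sense form a type $\St$, and an element of $\St$ can be defined by cases on \emph{any} proposition, decidable or not.
Van der Waerden's action of the generators on normal forms~\cite{vdW} needs just one case distinction, on the first letter of a word.
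The generators therefore still act on \emph{functions from normal forms to $\St$}.
Induction on $\FA$, followed by a path induction, then proves $R$.

\subsection*{Setting}
We work in the type theory of the book~\cite{hott-book}, without excluded middle, choice or resizing.
Dependent function types are written $(x : X) \to Y(x)$, and $\brck X$ is the propositional truncation.
We fix a universe $\UU$ containing $A$, and $\Prop$ is the type of propositions in $\UU$.
As usual, higher inductive types can be eliminated into any universe; we use this for a family built from $\Prop$.

\subsection*{Outline}
Section~\ref{sec:free} recalls $\FA$ and its induction principle.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, using nothing but this principle and basic facts from the book.
Section~\ref{sec:conclusions} compares the proof with the earlier ones and records where its ideas come from.

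\section{Free $\infty$-Groups} \label{sec:free}

\subsection{Definition and induction principle}

We use the definition of~\cite{KA}, where its idea is credited to Capriotti.

\begin{definition}
The higher inductive type $\FA$ has constructors $\unit : \FA$ and $\cons : A \to \FA \to \FA$, together with constructors which make each $\cons_a : \FA \to \FA$ a half-adjoint equivalence.
\end{definition}

Its elimination rule is the following universal property.

\begin{principle} \label{pr:initial}
An \emph{algebra} is a type $X$ with a point $u$ and equivalences $f_a : X \simeq X$ for $a : A$.
A \emph{morphism} from $(X,u,f)$ to $(Y,v,g)$ is a function $h : X \to Y$ with equalities $h(u) = v$ and $h \circ f_a = g_a \circ h$ for $a : A$.
The type of morphisms from $(\FA,\unit,\cons)$ to any algebra is contractible.
\end{principle}

We need it in dependent form.
For the description of $\FA$ as a loop space, this form is an instance of the induction principle of~\cite{KvR19}.
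We include the standard derivation.

\begin{lemma} \label{lem:induction}
Let $K$ be a type family over $\FA$, with $k_0 : K(\unit)$ and equivalences $\varepsilon_{a,x} : K(x) \simeq K(\cons_a(x))$ for all $a$ and $x$.
Then there is a function $k : (x : \FA) \to K(x)$ with $k(\unit) = k_0$.
\end{lemma}
\begin{proof}
The type $\Sigma(x : \FA).\,K(x)$ is an algebra, with point $(\unit,k_0)$ and equivalences $(x,y) \mapsto (\cons_a(x),\varepsilon_{a,x}(y))$, and the projection $\pr_1$ is a morphism.
Principle~\ref{pr:initial} gives a morphism $h$ from $\FA$ to this algebra, which includes an equality $r : h(\unit) = (\unit,k_0)$.
It also shows that $\pr_1 \circ h$ equals the identity as a morphism.
In particular, we have $H : (x : \FA) \to \pr_1(h(x)) = x$ with $H(\unit) = \ap_{\pr_1}(r)$.
Let $k(x)$ be the transport of $\pr_2(h(x))$ along $H(x)$.
The second component of $r$ gives $k(\unit) = k_0$.
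\end{proof}

\subsection{Words} \label{subsec:words}

From now on, $A$ is a set.
The set of \emph{letters} is $A^\pm \defeq A + A$, and $c \mapsto \bar c$ is the involution that swaps the summands.
Letters act on $\FA$ by $\inl(a) \cdot x \defeq \cons_a(x)$ and $\inr(a) \cdot x \defeq \cons_a^{-1}(x)$.
Since $c$ and $\bar c$ act by mutually inverse equivalences, we have
\begin{equation} \label{eq:inverse}
 \bar c \cdot (c \cdot x) = x
 \qquad \text{and} \qquad
 (\bar c \cdot y = x) \simeq (y = c \cdot x).
\end{equation}

A \emph{word} is an element of $\LS$, and the variables $u,v,w$ range over words from here on.
We evaluate words in $\FA$ by $e(\nil) \defeq \unit$ and $e(cw) \defeq c \cdot e(w)$.
The type
\begin{equation}
 \starts_c(w) \defeq \Sigma v.\,(w = cv)
\end{equation}
is empty for $w \equiv \nil$, and equivalent to $d = c$ for $w \equiv du$.
Hence it is a proposition.
This is our only use of the assumption that $A$ is a set.

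As motivation, suppose for a moment that $A$ has decidable equality, and call a word $w$ a normal form of $x$ if $e(w) = x$ and no two adjacent letters of $w$ cancel.
The normal forms of $x$ are of two kinds.
Those which start with $\bar c$ correspond, by deleting that letter, to the normal forms of $c \cdot x$ which do not start with $c$.
The others correspond, by prefixing $c$, to the normal forms of $c \cdot x$ which do start with $c$.
So $x$ and $c \cdot x$ have equivalent types of normal forms, and Lemma~\ref{lem:induction} applies.
The only step that needs decidability is the division into two kinds.

\section{The Fundamental Groups Are Trivial} \label{sec:main}

Let $R : \Prop$ be any proposition. We will choose it in Section~\ref{subsec:goal}.

\subsection{Case distinctions without decidability}

For $X : \UU$, we write $\nR X$ for the proposition $X \to R$.
For $P : \Prop$, we write $\Dec(P) \defeq P + \nR P$.
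We always have
\begin{equation} \label{eq:nnlem}
 \lambda h.\, h(\inr(h \circ \inl)) \;:\; \nR\nR \Dec(P).
\end{equation}

\begin{definition}
A type $S$ is \emph{$R$-classical} if, for every $P : \Prop$, the map
\[
 S \to (\Dec(P) \to S), \qquad s \mapsto \lambda d.\,s
\]
is an equivalence.
\end{definition}

Call a proposition $Q$ \emph{stable} if $\nR\nR Q \to Q$, and let $\St$ be the subtype of $\Prop$ consisting of the stable propositions.
By univalence, two elements of $\St$ are equal as soon as they imply each other.
Note that $R$ implies $\nR\nR Q$, so $R$ implies every stable proposition.
Further, $\nR X$ is stable for any $X$, as witnessed by $\lambda h.\,\lambda x.\, h(\lambda g.\, g(x))$.

\begin{lemma} \label{lem:stable}
The type $\St$ is $R$-classical.
\end{lemma}
\begin{proof}
Let $D \defeq \Dec(P)$.
We use twice that a function $X \to Y$ induces a function $\nR\nR X \to \nR\nR Y$.
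The inverse map sends $\varphi : D \to \St$ to the proposition
\[
 \forall\varphi \;\defeq\; (d : D) \to \varphi(d).
\]
This is stable: for each $d$, the assumption $\nR\nR\forall\varphi$ gives $\nR\nR\varphi(d)$ and hence $\varphi(d)$.

For one composite, we have to show that a stable $Q$ is equivalent to $D \to Q$.
Clearly $Q$ implies $D \to Q$.
Conversely, a function $D \to Q$ turns \eqref{eq:nnlem} into $\nR\nR Q$, which implies $Q$.

For the other composite, we have to show that $\forall\varphi$ is equivalent to $\varphi(d)$, for any given $d : D$.
Clearly $\forall\varphi$ implies $\varphi(d)$.
Conversely, assume $\varphi(d)$ and let $d' : D$.
If $d$ and $d'$ lie in the same summand of $D$, they are equal because both summands are propositions, and so $\varphi(d')$ holds.
If they lie in different summands, we have $P$ and $P \to R$.
Thus we have $R$, which implies the stable proposition $\varphi(d')$.
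\end{proof}

\subsection{Functions on normal forms}

We define normal forms as usual, except that negation is replaced by $\nR$.

\begin{definition}
By recursion on words, let
\[
 \normal(\nil) \defeq \mathbf 1,
 \qquad
 \normal(cw) \defeq \normal(w) \times \nR\, \starts_{\bar c}(w).
\]
For $x : \FA$ and $c : A^\pm$, let
\begin{align*}
 \NF(x) &\defeq \Sigma w.\; \normal(w) \times (e(w) = x), \\
 \NF_c(x) &\defeq \Sigma w.\; \normal(cw) \times (e(w) = x).
\end{align*}
\end{definition}

Thus $\NF_c(x)$ consists of those normal forms of $x$ to which $c$ may be prefixed.
The equality $e(w) = x$ is not truncated.
In particular, every loop $q : \unit = \unit$ gives an element $(\nil,\star,q) : \NF(\unit)$.

\begin{lemma} \label{lem:shift}
If $S$ is $R$-classical, then for all $c : A^\pm$ and $x : \FA$ we have
\[
 (\NF(x) \to S) \;\simeq\; (\NF(c \cdot x) \to S).
\]
\end{lemma}
\begin{proof}
We first compute the two kinds of normal forms of $x$.
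Substituting $\bar c v$ for $w$ and then using~\eqref{eq:inverse}, we get
\begin{align*}
 \Sigma\big((w,n,q) : \NF(x)\big).\; \starts_{\bar c}(w)
  &\;\simeq\; \Sigma v.\; \normal(\bar c v) \times (\bar c \cdot e(v) = x) \\
  &\;\simeq\; \NF_{\bar c}(c \cdot x).
\end{align*}
By the definition of $\normal(cw)$, we get
\[
 \Sigma\big((w,n,q) : \NF(x)\big).\; \nR\,\starts_{\bar c}(w) \;\simeq\; \NF_c(x).
\]
Since $S$ is $R$-classical and $\starts_{\bar c}(w)$ is a proposition, it follows that
\begin{equation} \label{eq:split}
\begin{aligned}
 (\NF(x) \to S)
  &\;\simeq\; \Big(\big((w,n,q) : \NF(x)\big) \to \Dec(\starts_{\bar c}(w)) \to S\Big) \\
  &\;\simeq\; (\NF_{\bar c}(c \cdot x) \to S) \times (\NF_c(x) \to S).
\end{aligned}
\end{equation}
This holds for all $c$ and $x$, so we may also apply it to $\bar c$ and $c \cdot x$.
Using $\bar{\bar c} = c$ and $\bar c \cdot (c \cdot x) = x$, we obtain
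\[
 (\NF(c \cdot x) \to S) \;\simeq\; (\NF_c(x) \to S) \times (\NF_{\bar c}(c \cdot x) \to S).
\]
This is the product in~\eqref{eq:split} with its factors swapped.
\end{proof}

\begin{lemma} \label{lem:constant}
Let $S$ be $R$-classical and $f : (\unit = \unit) \to S$.
Then $f(p) = f(\refl)$ for every $p : \unit = \unit$.
\end{lemma}
\begin{proof}
Define $k_0 : \NF(\unit) \to S$ by
\[
 k_0(\nil,n,q) \defeq f(q), \qquad k_0(cw,n,q) \defeq f(\refl).
\]
By Lemma~\ref{lem:shift}, we can apply Lemma~\ref{lem:induction} to the family $K(x) \defeq (\NF(x) \to S)$.
We get $k : (x : \FA) \to \NF(x) \to S$ with $k(\unit) = k_0$.
For all $x : \FA$ and $q : \unit = x$, path induction on $q$ shows
\[
 k(x)(\nil,\star,q) \;=\; k(\unit)(\nil,\star,\refl).
\]
Taking $x$ to be $\unit$ and $q$ to be $p$ yields $f(p) = f(\refl)$.
\end{proof}

\subsection{Choosing the proposition} \label{subsec:goal}

So far, $R$ has been arbitrary. We now take it to be our goal.

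\begin{mainagain}
Let $A$ be a set. For every $x : \FA$, the group $\pi_1(\FA,x)$ is trivial. Equivalently, $\trunc 1 \FA$ is a set.
\end{mainagain}
\begin{proof}
Given $p : \unit = \unit$, let $R \defeq \brck{p = \refl}$ and consider
\[
 f : (\unit = \unit) \to \St, \qquad f(q) \defeq \nR (q = \refl).
\]
The proposition $f(p)$ holds, by the truncation map $(p = \refl) \to R$.
By Lemmas~\ref{lem:stable} and~\ref{lem:constant}, $f(\refl)$ holds too.
This means $(\refl = \refl) \to R$, and so $R$ holds.

We have shown that every loop at $\unit$ is merely equal to $\refl$, which says that $\pi_1(\FA,\unit)$ is trivial.
As $\cons_a$ is an equivalence, the proposition ``$\pi_1(\FA,x)$ is trivial'' is equivalent to ``$\pi_1(\FA,\cons_a(x))$ is trivial''.
By Lemma~\ref{lem:induction}, it holds for all $x$.

Finally, $\pi_1(\FA,x) \equiv \trunc 0 {x = x}$ is equivalent to the loop space of $\trunc 1 \FA$ at $|x|$~\cite[Thm~7.3.12]{hott-book}.
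Contractibility is a proposition, so by truncation induction all fundamental groups of $\FA$ are trivial exactly if all loop spaces of $\trunc 1 \FA$ are contractible, that is, if $\trunc 1 \FA$ is a set.
\end{proof}

The proof of the main theorem is now complete.
We add one more consequence of Lemma~\ref{lem:constant}.
It also follows from~\cite{Warn}, and we include it to show that higher dimensions need no further combinatorics.

Here we rely on a general result of Rijke, Shulman and Spitters~\cite[Sec.~2, Thm~3.1, Cor.~3.12]{RSS}.
Given a family of propositions $B_i$, call $S$ \emph{null} if every diagonal $S \to (B_i \to S)$ is an equivalence.
Then each type $X$ has a map $\eta : X \to \modal X$ to a null type, along which maps to null types extend uniquely.
Moreover, if $\modal X$ is contractible, then so is $\modal(x = y)$ for all $x,y : X$.

\begin{corollary} \label{cor:higher}
If $A$ is a set, then $\pi_m(\FA,x)$ is trivial for all $m \geq 1$ and $x : \FA$.
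\end{corollary}
\begin{proof}
As before, it suffices to take $p : \Omega^m(\FA,\unit)$ and prove $R \defeq \brck{p = \refl}$.
In a universe containing $\UU$, consider the family indexed by $\Prop + R$ which sends $P : \Prop$ to $\brck{\Dec(P)}$ and $r : R$ to $\mathbf 0$.
The type $R$ is null, by~\eqref{eq:nnlem} and because an inhabited proposition is contractible.

Every null type $S$ is $R$-classical.
Indeed, $\brck{\Dec(P)}$ is the pushout of the propositions $P$ and $\nR P$ under their product~\cite{Rijke}.
This product implies $R$, which implies that $S$ is contractible.
So $(P \times \nR P) \to S$ is contractible, and restriction from $\brck{\Dec(P)} \to S$ to $\Dec(P) \to S$ is an equivalence.

By Lemma~\ref{lem:constant}, the map $\eta : (\unit = \unit) \to \modal(\unit = \unit)$ is constant.
By uniqueness of extensions, its codomain is contractible.
Passing to identity types $m$ times shows that $\modal(p = \refl)$ is contractible.
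The truncation map extends to $\modal(p = \refl) \to R$, and $R$ follows.
\end{proof}

\section{Conclusions} \label{sec:conclusions}

Apart from the induction principle of $\FA$, the proof of Theorem~\ref{thm:main} consists of a fact of propositional logic (Lemma~\ref{lem:stable}), the swap of two factors of a product (Lemma~\ref{lem:shift}), and a path induction (Lemma~\ref{lem:constant}).
No coherence condition arises, because Lemma~\ref{lem:induction} accepts an arbitrary family of equivalences.
We never need to know how those of Lemma~\ref{lem:shift} compute.
The argument has not been checked in a proof assistant.

Each of the earlier proofs has to handle words in which several cancellations are possible.
Kraus and Altenkirch~\cite{KA} show that any two reduction sequences of a word are connected by two kinds of moves.
They build these moves into an auxiliary higher inductive type with two-dimensional constructors, prove that this type is a set, and compare it with $\trunc 1 \FA$.
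Kraus and von Raumer~\cite{KvR20,KvR22} characterise the maps from a set-quotient to a $1$-type by a condition on all cycles.
They reduce this condition to local confluence diagrams by well-founded induction, and then check those diagrams.
W\"arn~\cite{Warn} constructs a sequence of pushouts, identifies its colimit with the path space by descent, and analyses the stages by means of joins; \v{S}t\v{e}pan\v{c}\'ik~\cite{Stepancik} works out the path algebra that the identification requires in type theory.
Sattler has proposed to write $A$ as a filtered colimit of finite sets (see~\cite{Warn}), and Weisskopf Holmqvist~\cite{WH} constructs free groups as such colimits.
None of these constructions is needed here, and neither is the set-level free group.

Those methods do give results that we have not proved.
Kraus and von Raumer, as well as W\"arn, treat general pushouts.
W\"arn's theorem that $\FA$ is a set is also stronger than Corollary~\ref{cor:higher}, since Whitehead's principle is not available in HoTT.

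The individual ideas in our proof are old.
Letting generators permute normal forms, in order to avoid a confluence argument, is due to van der Waerden~\cite{vdW}.
Replacing falsity by the goal is due to Friedman~\cite{Friedman}, and its counterpart in topos theory is the use of Boolean covers in Barr's theorem~\cite{Barr}.
We recall from online discussions that Blechschmidt has used this device to remove decidability assumptions in constructive algebra, for instance to embed a set in its free module.
Lemma~\ref{lem:stable} is an elementary form of the fact that the closed truth values for a Lawvere--Tierney topology, here $\nR\nR$, form a sheaf~\cite[Chp~V]{MM}.
The path induction in Lemma~\ref{lem:constant} is of the kind used in Hedberg's theorem~\cite{Hedberg}.
What we believe to be new is their combination: the generators act on stable predicates on the fibres of the evaluation map, and these predicates suffice to detect loops.

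\end{document}
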